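# The Pareto Law of Sequential Decoding Holds for Time-Invariant Convolutional Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work done by a sequential decoder has a heavy tail. Since the 1960s its exponent has been predicted to be the root $\rho_*$ of $E_0(\rho)=\rho R$, where $E_0$ is Gallager's function and $R$ is the rate. This is proved for random tree codes and for time-varying convolutional codes. For time-invariant codes, the classical argument gives only moments of order at most one. It therefore misses the exponent at every rate below the cutoff rate, which is where sequential decoders operate. We prove that almost every time-invariant convolutional code has tail exponent exactly $\rho_*$. This holds over every finite field, at every rate $b/c$, and on all memoryless channels at once. The same exponent governs list decoding by the $M$-algorithm. The proof rewrites the convolution as one shared random block acting on the columns of a matrix, and uses the sharing to turn a pairwise estimate into a worst-case bound on list sizes.

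## 1 Introduction

A convolutional encoder turns an information stream $u_0,u_1,\dots\in\mathbb F_q^b$ into the code stream

$$v_t=\Big(u_t,\ \sum_{\tau\le t}u_\tau T_{t-\tau}\Big)\in\mathbb F_q^c. \tag{1}$$

The same taps $T_0,T_1,\dots$ are used at every time. The possible code streams form a tree, which a sequential decoder explores by following the most promising node. Let $C$ be the number of wrong nodes explored for one information symbol. The tail of $C$ controls how often the decoder's buffer overflows, and the *Pareto law* predicts that

$$\mathbb P(C\ge N)=N^{-\rho_*+o(1)},\qquad E_0(\rho_*)=\rho_*R,\qquad R=b/c. \tag{2}$$

The lower bound in (2) is classical [JB67]. The upper bound requires the moments of $C$ of all orders below $\rho_*$. The practical regime, in which the mean work is finite, is $\rho_*>1$.

Moments of order above one involve several wrong paths at once. Existing proofs control them by drawing fresh randomness at every node or at every time. The encoder (1) has no such supply, since a path determines all its shifts. In fact, we show that the average of $C^\rho$ over the taps can be infinite for $\rho<\rho_*$.

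Weight sharing is also studied by Daniels, Gerbelot, Krzakala and Zdeborová [DGKZ22]. They rearrange a random convolutional layer into a spatially coupled matrix with repeated blocks, and treat it as one random matrix acting on a matrix-valued variable. They conclude that weight sharing does not change the state evolution of message passing. We ask the analogous question for (1) and obtain the following.

1. We prove (2) for almost every time-invariant code, for all $q$, $b$ and $c$, including binary codes of rate $1/2$. One set of codes of probability one serves all memoryless channels.
2. For the same codes, a decoder that keeps the $M$ best paths loses the correct one with probability $M^{-\rho_*+o(1)}$ per step.
3. Both results follow from a general bound on moments of sums over the code tree. For orders $\rho\ge1$, its exponential rate is that of a tree with independent labels.
4. The main step is a worst-case statement. For *every* product of input lists, the number of code sequences inside it is at most what a count of equations suggests, up to a subexponential factor.

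## 2 Related Work

Sequential decoding is due to Wozencraft. Its standard forms are the Fano algorithm and the stack algorithm of Zigangirov and Jelinek; see [Gal68, VO79]. Jacobs and Berlekamp [JB67] proved the Pareto lower bound, and Arıkan [Ari96] sharpened the converse for moments. For random tree codes, the upper bound was proved by Savage [Sav66] for integer $\rho$, by Falconer [Fal69] for $\rho\le1$, and by Jelinek [Jel69] in general.

The closest earlier result is that of Hashimoto and Arimoto [HA79]. They bounded all moments below $\rho_*$ for linear convolutional codes of infinite constraint length by an ensemble average. Section 5 shows that such an average diverges over the usual time-invariant ensembles, so this route relies on taps that vary with time. List decoding of random trellis codes was analysed in [ZK80].

For time-invariant codes, a wrong path is independent of the correct one within a constraint length. This handles $\rho\le1$, and it underlies the use of Toeplitz codes in control [SH11, KHH16]. Chevillat and Costello [CC78] bounded the work for a given code through its column distances. The related question of error exponents for time-invariant codes is studied in [SF00, Far20]. We know of no earlier proof of (2) for time-invariant codes with $\rho_*>1$.

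Our method also borrows from fractal geometry, where passing from typical slices of a self-similar set to all slices is a central problem [Shm19, Wu19]. We use the local entropy averages of Hochman and Shmerkin [HS12]. Lemma A.1 is close in spirit to the projection theorems of [BSS24], which hold for all ergodic measures simultaneously. Its proof combines universal coding by types [Dav73] with a pigeonhole over scales, as in the entropy decrement argument [Tao16]. The ranking step in Section A.4 comes from [Ari96], and the single-letter estimates in Section A.5 are the classical ones for tree codes.

## 3 Definition of the problem

Throughout, $\mathbb F=\mathbb F_q$, and logarithms and entropies are in base $q$. We fix $1\le b<c$ and put $k=c-b$.

### 3.1 Time-invariant Convolutional Codes

**Definition 3.1 (Time-invariant ensemble).** The taps $T_0,T_1,\dots\in\mathbb F^{b\times k}$ are independent and uniform, and the code is given by (1). For $v=(u_t,p_t)_{t<L}\in(\mathbb F^c)^L$, the syndrome is

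$$\sigma_L(v)=\Big(p_t-\sum_{\tau\le t}u_\tau T_{t-\tau}\Big)_{t<L}.$$

The incorrect subtree at depth $L$ is $\mathcal V_L=\{v:\sigma_L(v)=0,\ v_0\ne0\}$.

By linearity, the paths that leave the correct path at its first branch are obtained by adding an element of $\mathcal V_L$ to it.

The systematic form is no restriction. Take a random generator $[G'\,|\,G'']$ with uniform power series entries and $G'(0)$ invertible. It generates the same code as $[I\,|\,G'^{-1}G'']$, and $G'^{-1}G''$ is again uniform.

### 3.2 Channel and Decoders

Let $W$ be a memoryless channel with input alphabet $\mathbb F$ and any output space. Let $p$ be the output law under a uniform input, and set $\omega(x,y)=\frac{dW(\cdot|x)}{dp}(y)$. Non-uniform input laws are covered by including a many-to-one input map in $W$.

The information symbols are independent and uniform. As usual, an independent uniform dither, known to the receiver, is added to the code stream. The input-output pairs $(X_l,Y_l)$ are then i.i.d., with $X_l$ uniform. On binary-input symmetric channels the dither can be omitted.

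A node at depth $L$ with channel inputs $x_1,\dots,x_{cL}$ has the Fano metric

$$\sum_{l\le cL}\big(\log\omega(x_l,Y_l)-R\big).$$

Ties are broken by independent uniform labels in $[0,1]$ attached to the nodes. We consider three decoders.

- The **stack algorithm** starts from the root and repeatedly replaces the best stored node by its children. We let $C$ be the number of nodes it ever extends in the incorrect subtree.
- The **Fano algorithm** searches with a moving threshold of spacing $\Delta$ [Gal68, §6.9]. We let $C_{\rm F}$ be the number of forward visits it makes to that subtree.
- The **$M$-algorithm** extends all stored nodes and keeps the $M$ best children. We let $p_{\rm loss}(M)$ be the supremum over $L$ of the probability that the correct path is first discarded at depth $L$.

The symbols $\mathbb P$ and $\mathbb E$ refer to a fixed code. Averages over the taps carry the subscript $T$.

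## 4 Main result

We make two assumptions.

- **(A1)** The code is drawn once from the ensemble of Definition 3.1.
- **(A2)** The rate $R$ is smaller than the mutual information of $W$ under a uniform input.

**Definition 4.1 (Pareto exponent).** Put $a_s(y)=q^{-1}\sum_x\omega(x,y)^s$, and

$$E_0(\rho)=-\log\int a_{1/(1+\rho)}^{\,1+\rho}\,dp,\qquad \rho_*=\sup\{\rho>0:E_0(\rho)>\rho R\}.$$

The function $E_0$ is concave and vanishes at $0$, where its slope is the mutual information [Gal68, §5.6]. Hence $\rho_*\in(0,\infty]$ under (A2), and $E_0(\rho)>\rho R$ for $0<\rho<\rho_*$.

**Theorem 4.2 (Pareto law).** Under (A1), almost every code has the following properties on every channel satisfying (A2).

1. For all $0<\rho<\rho_*$ and $\Delta>0$, both $\mathbb E\,C^\rho$ and $\mathbb E\,C_{\rm F}^\rho$ are finite.
2. $\displaystyle\lim_{N\to\infty}\frac{\log\mathbb P(C\ge N)}{\log N}=-\rho_*$.
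3. $\displaystyle\lim_{M\to\infty}\frac{\log p_{\rm loss}(M)}{\log M}=-\rho_*$.

The result carries over to finite memory.

**Corollary 4.3.** Fix such a code, a channel satisfying (A2), and $0<\rho<\rho_*$. Replace $T_i$ by zero for $i>m$, and send $n$ information symbols followed by $m$ zeros. There are $K,\theta>0$, independent of $m$ and $n$, such that under the stack algorithm:

- the work in each incorrect subtree is at least $N$ with probability at most $K(N^{-\rho}+q^{-\theta m})$;
- the block error probability is at most $Knq^{-\theta m}$.

The upper bounds come from a general moment inequality. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. in any measurable space. A *weight of order $\rho$* is a function $\varphi(a,\xi)\ge0$, $a\in\mathbb F$, such that $0<\mathbb E(\sum_a\varphi(a,\xi))^\rho<\infty$. Define

$$\alpha(\varphi)=q^{R-1}\sum_a\mathbb E\,\varphi(a,\xi)^\rho,\qquad \beta(\varphi)=\mathbb E\Big(q^{R-1}\sum_a\varphi(a,\xi)\Big)^\rho .$$

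Set $\Lambda=\max(\alpha,\beta)$ if $\rho\ge1$, and $\Lambda=\beta$ if $\rho<1$. For two weights and $0\le j\le L$, let

$$Z_{j,L}=\sum_{v\in\mathcal V_L}\ \prod_{l\le cj}\varphi_1(v[l],\xi_l)\prod_{cj<l\le cL}\varphi_2(v[l],\xi_l),$$

where $v[l]$ is the $l$-th scalar symbol of $v$.

**Theorem 4.4 (Moments).** Almost every code has the following property. For all $\rho,\varepsilon>0$ and all weights $\varphi_1,\varphi_2$ of order $\rho$, there is $K$ such that

$$\mathbb E\,Z_{j,L}^\rho\le K\,q^{\varepsilon L}\,\Lambda(\varphi_1)^{cj}\,\Lambda(\varphi_2)^{c(L-j)}\qquad\text{for all }0\le j\le L.$$

The two terms in $\Lambda$ are familiar from multiplicative cascades with independent labels [KP76]. The term $\alpha$ comes from one dominant path, and $\beta$ from many paths contributing together.

**Theorem 4.5 (Worst-case list size).** Almost every code has the following property. For all $w\ge1$ and $\eta>0$ there is $K$ such that, for all $J\ge1$, all sets $A_1,\dots,A_J\subseteq\mathbb F^{cw}$ and every syndrome $h$,

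$$\#\{v\in A_1\times\dots\times A_J:\ \sigma_{Jw}(v)=h\}\le K\,q^{\eta J}\prod_{i=1}^J\max\big(1,|A_i|\,q^{-kw}\big).$$

The sets and the syndrome may depend on the code.

### 4.1 Proof Sketch

The full proofs are in Appendix A. The structural input is the following counterpart of the permutation lemma of [DGKZ22]. There, the blocks are large because the layer has many channels. Here $b$ and $c$ are fixed, and we obtain large blocks by the standard grouping of consecutive times.

**Lemma 4.6 (Reshaping Lemma).** Write $v\in(\mathbb F^c)^{J\ell}$ as a matrix whose columns $v^{(1)},\dots,v^{(J)}\in\mathbb F^{c\ell}$ are its consecutive windows of length $\ell$.

(a) There are linear maps $B_1,B_2,\dots$ such that the $i$-th column of the syndrome is

$$\sigma_\ell(v^{(i)})+\sum_{d=1}^{i-1}B_d\,v^{(i-d)}.$$

(b) If $x\in(\mathbb F^c)^\ell$ has its first non-zero entry at time $\tau$, then $\mathbb P_T(\sigma_\ell(x)=0)\le q^{-k(\ell-\tau)}$.

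*Proof.* The coefficient of $u_\tau$ in the syndrome at time $t$ depends only on $t-\tau$ and vanishes for $t<\tau$. This gives (a).

For (b), write $x_\tau=(u_\tau,p_\tau)$. If $u_\tau=0$, the syndrome at time $\tau$ is $p_\tau\neq0$. Otherwise, the syndrome at each time $t\ge\tau$ is $-u_\tau T_{t-\tau}$ plus a function of earlier taps. These $\ell-\tau$ entries are therefore independent and uniform. ∎

So one random block $\sigma_\ell$ acts on every column. To prove Theorem 4.5, pick a solution uniformly at random and reveal its columns in order. Each column lies in a known fibre of $\sigma_\ell$. The entropy of the solution is thus controlled by the size of the fibre through a randomly chosen column.

Part (b) bounds this size if the law of the column does not depend on the taps. Our law does depend on them. However, at some scale $\ell$ it is close in relative entropy to a fixed universal law, and this is enough.

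Finally, Hölder's inequality bounds the $\rho$-th power of a sum by a power of its number of terms, times a sum over *single* paths. Theorem 4.5 controls the first factor, and part (b) controls the second.

## 5 Why Averaging over the Code Fails

**Proposition 5.1.** Assume (A2). If $\rho-E_0(\rho)>k$, then $\mathbb E_T\,\mathbb E\,C^\rho=\infty$. If $c<\rho_*<\infty$, this happens for some $\rho<\rho_*$.

The proof is in Section A.6.

For example, take binary codes of rate $1/2$ on the binary symmetric channel. We have $\rho_*>1$ when the crossover probability is below about $0.045$, and $\rho_*>2$ when it is below about $0.019$. In the second range there are moments that are finite for almost every code and whose ensemble average is infinite.

## 6 Discussion and Future Work

Using the same taps at all times costs nothing in the Pareto exponent of sequential or list decoding. The only probabilistic fact about the code that the proof uses is the pairwise bound of Lemma 4.6(b). All higher moments are recovered from the repetition of one block.

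The result has two limitations. It concerns almost every code and gives no explicit tap sequence. Also, the constants depend on the code, and the scales in Lemma A.1 grow very quickly, so we get no useful bound on the $o(1)$ in (2). Explicit codes and effective constants are natural next problems.

## References

- [Ari96] E. Arıkan. An inequality on guessing and its application to sequential decoding. *IEEE Trans. Inf. Theory* 42, 1996.
- [BSS24] B. Bárány, K. Simon, A. Śpiewak. Universal projection theorems with applications to multifractal analysis and the dimension of every ergodic measure on self-conformal sets simultaneously. Preprint, 2024.
- [CC78] P. Chevillat, D. Costello. An analysis of sequential decoding for specific time-invariant convolutional codes. *IEEE Trans. Inf. Theory* 24, 1978.
- [Dav73] L. Davisson. Universal noiseless coding. *IEEE Trans. Inf. Theory* 19, 1973.
- [DGKZ22] M. Daniels, C. Gerbelot, F. Krzakala, L. Zdeborová. Multi-layer state evolution under random convolutional design. arXiv:2205.13503.
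- [Fal69] D. Falconer. A hybrid coding scheme for discrete memoryless channels. *Bell Syst. Tech. J.* 48, 1969.
- [Far20] L. Farkas. Trellis code error exponent from results for asynchronous multiple access channels. arXiv:2012.09705.
- [Gal68] R. Gallager. *Information Theory and Reliable Communication*. Wiley, 1968.
- [HA79] T. Hashimoto, S. Arimoto. Computational moments for sequential decoding of convolutional codes. *IEEE Trans. Inf. Theory* 25, 1979.
- [HS12] M. Hochman, P. Shmerkin. Local entropy averages and projections of fractal measures. *Ann. of Math.* 175, 2012.
- [JB67] I. Jacobs, E. Berlekamp. A lower bound to the distribution of computation for sequential decoding. *IEEE Trans. Inf. Theory* 13, 1967.
- [Jel69] F. Jelinek. An upper bound on moments of sequential decoding effort. *IEEE Trans. Inf. Theory* 15, 1969.
- [KHH16] A. Khina, W. Halbawi, B. Hassibi. (Almost) practical tree codes. arXiv:1606.02463.
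- [KP76] J.-P. Kahane, J. Peyrière. Sur certaines martingales de Benoit Mandelbrot. *Adv. Math.* 22, 1976.
- [Sav66] J. Savage. Sequential decoding: the computation problem. *Bell Syst. Tech. J.* 45, 1966.
- [SF00] N. Shulman, M. Feder. Improved error exponent for time-invariant and periodically time-variant convolutional codes. *IEEE Trans. Inf. Theory* 46, 2000.
- [SH11] R. T. Sukhavasi, B. Hassibi. Linear error correcting codes with anytime reliability. arXiv:1102.3526.
- [Shm19] P. Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. *Ann. of Math.* 189, 2019.
- [Tao16] T. Tao. The logarithmically averaged Chowla and Elliott conjectures for two-point correlations. *Forum Math. Pi* 4, 2016.
- [VO79] A. Viterbi, J. Omura. *Principles of Digital Communication and Coding*. McGraw-Hill, 1979.
- [Wu19] M. Wu. A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets. *Ann. of Math.* 189, 2019.
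- [ZK80] K. Zigangirov, V. Kolesnik. List decoding of trellis codes. *Probl. Control Inf. Theory* 9, 1980.

## A Proof of the main theorem

We first prove a generic lemma on a random function shared by many windows. We then apply it to convolutional codes, and finally specialize to the decoders.

### A.1 Notations and definitions

The constant $K$ may change from line to line. It may depend on the code and on all fixed parameters, but never on $j,J,L,M,N$.

Let $\mathcal X$ be a finite set, let $P$ be a law on $\mathcal X^J$, and let $r$ divide $J$. Cut $\{1,\dots,J\}$ into consecutive windows of length $r$. We write $P_r$ for the law of the restriction of a $P$-sample to an independent, uniformly chosen window.

For laws $P,U$ on a finite set with $U>0$, and any function $\psi>0$, Jensen's inequality gives

$$\sum_zP(z)\log\psi(z)\le\log\sum_zU(z)\psi(z)+\sum_zP(z)\log\frac{P(z)}{U(z)}. \tag{3}$$

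A function on $\mathbb F^{cw}$ is *symmetric* if it is invariant under permutations of the $cw$ coordinates.

### A.2 From a fixed word to an arbitrary law

**Lemma A.1.** For $r\ge1$, let $\psi_r:\mathcal X^r\to(0,\infty)$ be random functions with $\mathbb E_T\psi_r(z)\le1$ for every $z$. Almost surely the following holds. For all $\eta>0$ and $r_0$ there is an integer $\bar r$ such that, for every multiple $J$ of $\bar r$ and every law $P$ on $\mathcal X^J$, some divisor $r\ge r_0$ of $\bar r$ satisfies

$$\sum_zP_r(z)\log\psi_r(z)\le\eta r.$$

*Proof.* **Universal laws.** Fix deterministic integers $r_1<r_2<\cdots$, each dividing the next, which grow fast enough that

$$\delta_i:=\frac{(|\mathcal X|^{r_i}+1)\log(r_{i+1}+1)}{r_{i+1}}\longrightarrow0.$$

Put $d_i=r_{i+1}/r_i$. A word $z\in\mathcal X^{r_{i+1}}$ consists of $d_i$ subwords of length $r_i$. Let $\pi_z$ be their empirical law. There are at most $(r_{i+1}+1)^{|\mathcal X|^{r_i}}$ possible empirical laws $\pi$. Let $U_i$ be the uniform mixture of the corresponding product laws $\pi^{\otimes d_i}$. Keeping only the term $\pi=\pi_z$ gives

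$$-\log U_i(z)\le|\mathcal X|^{r_i}\log(r_{i+1}+1)+d_iH(\pi_z). \tag{4}$$

The law $U_i$ is deterministic and $\sum_i1/r_i<\infty$. By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$\sum_zU_i(z)\psi_{r_{i+1}}(z)\le r_{i+1}\qquad\text{for all large }i. \tag{5}$$

The rest of the proof is deterministic.

**Choice of scale.** Take $i_0$ such that, for all $i\ge i_0$, (5) holds, $\delta_i\le\eta/2$ and $r_i\ge r_0$. Take $i_1>i_0+2\eta^{-1}\log|\mathcal X|$ and put $\bar r=r_{i_1}$.

Given $P$, the numbers $e_i=H(P_{r_i})/r_i$, for $i_0\le i\le i_1$, lie in $[0,\log|\mathcal X|]$. Hence some $i\in[i_0,i_1)$ has $e_i-e_{i+1}\le\eta/2$. Put $r=r_{i+1}$.

When $z\sim P_r$, the mean of $\pi_z$ is $P_{r_i}$. By concavity, the mean of $H(\pi_z)$ is at most $r_ie_i$. So (4) yields

$$\sum_zP_r(z)\log\frac{P_r(z)}{U_i(z)}\le|\mathcal X|^{r_i}\log(r+1)+r(e_i-e_{i+1}).$$

Combining this with (3) and (5), we get $\sum_zP_r(z)\log\psi_r(z)\le r\delta_i+r\eta/2\le\eta r$. ∎

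### A.3 List sizes for convolutional codes

*Proof of Theorem 4.5.* There are countably many values of $w$, so we may fix one. Put

$$\kappa(A)=\max(1,|A|q^{-kw}),\qquad \mathcal X=\{(A,x):x\in A\subseteq\mathbb F^{cw}\}.$$

For $z=((A_i,x_i))_{i\le r}\in\mathcal X^r$, let

$$n_r(z)=\#\{x'\in A_1\times\dots\times A_r:\ \sigma_{rw}(x')=\sigma_{rw}(x)\}\ge1.$$

Sort the words $x'\ne x$ by the first column $j$ in which they differ from $x$. Lemma 4.6(b), applied to $x'-x$, gives

$$\mathbb E_T\,n_r(z)\le1+\sum_{j=1}^rq^{-kw(r-j)}\prod_{i=j}^r|A_i|\le(r+1)\,q^{kw}\prod_{i=1}^r\kappa(A_i).$$

Let $\psi_r(z)$ be $n_r(z)$ divided by the last expression, and fix a code for which Lemma A.1 holds. Given $\eta$, choose $r_0$ such that $\log(r+1)+kw\le\eta r$ for all $r\ge r_0$. Let $\bar r$ be the integer supplied by the lemma.

Suppose first that $\bar r$ divides $J$. Let $S$ be the set to be counted, assumed non-empty, and let $V$ be uniform on $S$. Let $P$ be the law of $((A_i,V^{(i)}))_{i\le J}$, and let $r$ be the scale that the lemma gives for $P$.

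Group the columns into consecutive windows $I$ of $r$ columns each. Apply Lemma 4.6(a) with $\ell=rw$. It shows that $h$ and the columns before $I$ determine $\sigma_{rw}(V^I)$. Given those columns, $V^I$ therefore lies in a known set, whose size is $n_r((A_i,V^{(i)})_{i\in I})$. The function $n_r$ is the same for every window. By the chain rule,

$$\begin{aligned}\log|S|=H(V)&\le\frac Jr\sum_zP_r(z)\log n_r(z)\\&=\sum_{i=1}^J\log\kappa(A_i)+\frac Jr\Big(\log(r+1)+kw+\sum_zP_r(z)\log\psi_r(z)\Big)\\&\le\sum_{i=1}^J\log\kappa(A_i)+2\eta J.\end{aligned}$$

For general $J$, delete the last $J\bmod\bar r$ columns. A prefix of a solution solves the truncated system, and it has at most $q^{cw\bar r}$ extensions. Since $\eta$ was arbitrary, the theorem follows. ∎

### A.4 Moments of sums over the code tree

**Lemma A.2.** Almost every code has the following property. For every $w$ there is $K$ such that, for all $J\ge1$ and all symmetric functions $g_i\ge0$ on $\mathbb F^{cw}$,

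$$\sum_{v\in\mathcal V_{Jw}}\prod_{i=1}^Jg_i(v^{(i)})\le KJ^2(cw+1)^{qJ}\prod_{i=1}^J\Big(q^{-kw}\sum_xg_i(x)\Big).$$

*Proof.* Coordinate permutations have at most $(cw+1)^q$ orbits in $\mathbb F^{cw}$. For orbits $O_1,\dots,O_J$, Lemma 4.6(b) with $\tau=0$ gives

$$\mathbb E_T\,|\mathcal V_{Jw}\cap(O_1\times\dots\times O_J)|\le q^{-kwJ}\prod_i|O_i|.$$

With probability at least $1-J^{-2}$, none of these counts exceeds its bound by more than the factor $J^2(cw+1)^{qJ}$. By Borel–Cantelli this holds for all large $J$, and $K$ absorbs the remaining values of $J$. Finally, each $g_i$ is a non-negative combination of indicators of orbits. ∎

*Proof of Theorem 4.4.* Fix a code satisfying Theorem 4.5 and Lemma A.2. Neither property involves the weights or the law of $\xi$.

**Reduction to columns.** Fix $w$ and put $J=\lfloor L/w\rfloor$. We may assume $J\ge1$. For $x\in\mathbb F^{cw}$, let $f_i(x)$ be the product of the weights over column $i$, and let $F_i=\sum_xf_i(x)$.

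At most one column involves both weights. In that column, and in the last $c(L-Jw)$ positions, bound each $\varphi(a,\xi_l)$ by its sum over $a$. This extracts an independent factor with $\rho$-th moment at most $K$, and leaves $f_i\equiv1$ in the exceptional column. It remains to bound

$$Z=\sum_{v\in\mathcal V_{Jw}}\prod_if_i(v^{(i)}).$$

The exceptional column contributes only a constant below. For any other column, with weight $\varphi$, the identity $kw=(1-R)cw$ gives

$$q^{-kw}\sum_x\mathbb Ef_i(x)^\rho=\alpha(\varphi)^{cw},\qquad\mathbb E(q^{-kw}F_i)^\rho=\beta(\varphi)^{cw}. \tag{6}$$

**The case $\rho\ge1$.** Condition on the $\xi_l$, and rank the elements of $\mathbb F^{cw}$ by decreasing $f_i$. Define the level $\lambda_i(x)\in\{0,\dots,bw\}$ as the least integer $\lambda\ge0$ such that the rank of $x$ is at most $q^{kw+\lambda}$.

If $f_i(x)>0$, the rank of $x$ is at most $F_i/f_i(x)$. If also $\lambda_i(x)\ge1$, then $q^{\lambda_i(x)}\le q^{1-kw}F_i/f_i(x)$. In all cases, therefore,

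$$f_i(x)^\rho\,q^{(\rho-1)\lambda_i(x)}\le f_i(x)^\rho+f_i(x)\,(q^{1-kw}F_i)^{\rho-1}. \tag{7}$$

Split $\mathcal V_{Jw}$ into at most $(bw+1)^J$ classes according to the levels $(\lambda_1,\dots,\lambda_J)$ of the columns. By Theorem 4.5 with $\eta=1$, such a class has at most $Kq^{J+\sum_i\lambda_i}$ elements, whatever the values of the $\xi_l$.

Apply the inequality $(\sum_{i\le n}y_i)^\rho\le n^{\rho-1}\sum_iy_i^\rho$, first across classes and then within each class. This gives

$$Z^\rho\le K\big(q(bw+1)\big)^{(\rho-1)J}\sum_{v\in\mathcal V_{Jw}}\prod_if_i(v^{(i)})^\rho\,q^{(\rho-1)\lambda_i(v^{(i)})}.$$

Let $g_i(x)$ be the expectation of the right side of (7). It is symmetric, because the $\xi_l$ are i.i.d. By (6), a column with weight $\varphi$ satisfies

$$q^{-kw}\sum_xg_i(x)=\alpha(\varphi)^{cw}+q^{\rho-1}\beta(\varphi)^{cw}\le2q^{\rho-1}\Lambda(\varphi)^{cw}.$$

The columns are independent. Taking expectations and applying Lemma A.2, we obtain

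$$\mathbb EZ_{j,L}^\rho\le KJ^2\,\Pi(w)^J\,\Lambda(\varphi_1)^{cj}\Lambda(\varphi_2)^{c(L-j)}, \tag{8}$$

where $\Pi(w)=2\big(q^2(bw+1)\big)^{\rho-1}(cw+1)^q$.

**The case $\rho<1$.** Permute the $\xi_l$ within each column by independent uniform permutations. This preserves the law of $Z$. By Jensen's inequality over the permutations, $\mathbb EZ^\rho$ can only increase when each $f_i$ is replaced by its symmetrization, which has the same sum $F_i$. Lemma A.2 and (6) then give (8) with $\Pi(w)=(cw+1)^q$.

In both cases $\log\Pi(w)=O(\log w)$ and $J\le L/w$. For $w$ large enough, $J^2\Pi(w)^J\le Kq^{\varepsilon L}$. ∎

### A.5 Upper bounds for the decoders

Fix a code satisfying Theorem 4.4, and fix $0<\rho<\rho_*$. Put $s=1/(1+\rho)$, so that $s\rho=1-s$, and put $\delta=E_0(\rho)-\rho R>0$.

Let $\Gamma_j$ be the metric of the correct node at depth $j$. For $v\in\mathcal V_L$, let $\Gamma(v)$ be the metric of the corresponding wrong node. Define

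$$Q_L=\sum_{j\ge0}\ \sum_{v\in\mathcal V_L}q^{s(\Gamma(v)-\Gamma_j)}.$$

**Lemma A.3.** There is $\theta>0$ such that $\mathbb EQ_L^\rho\le Kq^{-\theta L}$. Consequently $\mathbb E(\sum_LQ_L)^\rho<\infty$.

*Proof.* Take $\xi=(X,Y)$ and

$$\varphi_1(a,\xi)=\Big(\frac{\omega(X+a,Y)}{\omega(X,Y)}\Big)^s,\qquad\varphi_2(a,\xi)=\big(q^{-R}\omega(X+a,Y)\big)^s.$$

For $j\le L$, the inner sum in $Q_L$ is $Z_{j,L}$. For $j>L$, it is $Z_{L,L}$ times $c(j-L)$ independent copies of $(q^{-R}\omega(X,Y))^{-s}$.

The pair $(X,Y)$ has density $\omega$ with respect to the product of the uniform law and $p$. Direct computation and Jensen's inequality give

$$\begin{aligned}\beta(\varphi_1)&=q^{\rho R}\int a_s^{1+\rho}\,dp=q^{-\delta},\\ \beta(\varphi_2)&=q^{(1-s)\rho R}\int a_s^{\rho}\,dp\le q^{-(1-s)\delta},\\ \mathbb E\,(q^{-R}\omega(X,Y))^{-s\rho}&=q^{s\rho R}\int a_s\,dp\le q^{-s\delta}.\end{aligned}$$

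For $\rho\ge1$ we also need $\alpha$. Concavity gives $E_0(1/\rho)\ge E_0(\rho)/\rho^2>R/\rho$, so $(1-s)E_0(1/\rho)>sR$. Moreover, $\int a_{1-s}^{1/(1-s)}dp=q^{-E_0(1/\rho)}$. By Hölder's inequality,

$$\begin{aligned}\alpha(\varphi_1)&=q^R\int a_sa_{1-s}\,dp\le q^{R-sE_0(\rho)-(1-s)E_0(1/\rho)}<1,\\ \alpha(\varphi_2)&=q^{sR}\int a_{1-s}\,dp\le q^{sR-(1-s)E_0(1/\rho)}<1.\end{aligned}$$

All these factors are below one. By Theorem 4.4 with small $\varepsilon$, the term of index $j$ in $Q_L$ has $\rho$-th moment at most $Kq^{-2\theta\max(j,L)}$, for some $\theta>0$. Now sum over $j$, and then over $L$. Use Minkowski's inequality if $\rho\ge1$, and subadditivity of $y\mapsto y^\rho$ otherwise. ∎

**Stack algorithm.** Some correct node is always stored. So a wrong node is extended only if $\Gamma(v)\ge\Gamma_j$ for some $j$, and hence $C\le\sum_LQ_L$.

**Fano algorithm.** We use three standard facts [Gal68, §6.9]:

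- a node receives at most one forward visit per value of the threshold;
- that value is at most the node's metric;
- the threshold never falls below $\inf_j\Gamma_j-\Delta$.

Thus $v$ is visited at most $Kq^{s(\Gamma(v)-\inf_j\Gamma_j)}$ times, and $C_{\rm F}\le K\sum_LQ_L$.

This proves part 1 of Theorem 4.2. Markov's inequality and the limit $\rho\uparrow\rho_*$ give the upper bound in part 2.

**$M$-algorithm.** If the correct path is discarded at depth $L$, then at least $M$ wrong nodes of that depth have metric at least $\Gamma_L$. The number of such nodes that leave the correct path after exactly $i$ branches is bounded by a variable distributed as $Z_{L-i,L-i}$, and $Z_{L-i,L-i}\le Q_{L-i}$. By Lemma A.3, the total over $i$ has a $\rho$-th moment bounded uniformly in $L$. Hence $p_{\rm loss}(M)\le KM^{-\rho}$, which gives the upper bound in part 3.

*Proof of Corollary 4.3.* The first $m+1$ levels of an incorrect subtree involve only $T_0,\dots,T_m$, and termination only removes nodes. Form the variables $Q_L$ for the untruncated code, starting from the root of this subtree.

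By Lemma A.3, $Q_{m+1}<1$ outside an event of probability at most $Kq^{-\theta m}$. When $Q_{m+1}<1$, no node at level $m+1$ of the subtree is ever the best stored node. The decoded path then avoids the subtree, and the work in it is at most $\sum_{L\le m}Q_L$. Markov's inequality gives the first claim. A union bound over the $n$ subtrees gives the second. ∎

### A.6 Matching lower bounds

The lower bounds are essentially those of [JB67, Ari96]. We include proofs for our setting. If $\rho_*=\infty$, Theorem 4.2 is already proved.

**Lemma A.4.** Suppose $\rho_*<\infty$, and let $\rho'>\rho_*$. For all large $N$ there is $L=O(\log N)$ with the following property. Consider any rule that lists at most $N$ nodes of depth $L$, using the outputs and the dither up to that depth and independent randomness. It misses the correct node with probability at least $N^{-\rho'}$.

*Proof.* Put $\rho=\rho_*$ and $s=1/(1+\rho)$, and define

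$$\iota(x,y)=-\log\frac{\omega(x,y)^s}{q\,a_s(y)}.$$

Since $E_0(\rho)=\rho R$, we have $\mathbb E\,q^{\rho\iota}=q^{\rho(1-R)}$. So $d\tilde{\mathbb P}=q^{\rho(\iota-1+R)}d\mathbb P$ defines a probability law for $(X,Y)$. Under it, the conditional probability of $x$ given $y$ is $q^{-\iota(x,y)}$.

Let $\gamma=\tilde{\mathbb E}\iota-(1-R)$. Then $\rho\gamma$ is the relative entropy of $\tilde{\mathbb P}$ with respect to $\mathbb P$. If $\gamma=0$, the two laws agree and $H(X|Y)=1-R$, contrary to (A2). Hence $\gamma>0$.

Fix $0<\varepsilon<\gamma/2$, and let $L$ be the least integer with $cL(\gamma-2\varepsilon)\ge\log N$. Write $\mathbf X,\mathbf Y$ for the first $cL$ inputs and outputs.

The dither is determined by its syndrome and its systematic part. The former equals $\sigma_L(\mathbf X)$. The latter is independent of $(\mathbf X,\mathbf Y)$, because the information symbols are uniform. Condition on the systematic part and on the rule's own randomness. Taking the union over the $q^{kL}$ syndromes, we see that success implies $\mathbf X\in B(\mathbf Y)$, for a set $B(\mathbf Y)$ of size at most $Nq^{kL}$.

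Let $G$ be the event $|\sum_l\iota(X_l,Y_l)-kL-cL\gamma|\le\varepsilon cL$. Under the product law $\tilde{\mathbb P}$, its probability tends to one, and

$$\tilde{\mathbb P}\big(G,\ \mathbf X\in B(\mathbf Y)\big)\le Nq^{-cL(\gamma-\varepsilon)}\le q^{-\varepsilon cL}.$$

For large $N$, changing measure on $G$ gives

$$\mathbb P\big(\mathbf X\notin B(\mathbf Y)\big)\ge\tfrac12\,q^{-\rho cL(\gamma+\varepsilon)}=N^{-\rho(\gamma+\varepsilon)/(\gamma-2\varepsilon)-o(1)}.$$

Choosing $\varepsilon$ small finishes the proof. ∎

*End of the proof of Theorem 4.2.* The survivors of the $M$-algorithm at depth $L$ form a list as in Lemma A.4. Hence $L\,p_{\rm loss}(M)\ge M^{-\rho'}$ with $L=O(\log M)$. Letting $\rho'\downarrow\rho_*$ completes part 3.

For the stack algorithm, let $C_i$ count the extended nodes that leave the correct path after exactly $i$ branches. If $C_0,\dots,C_{i-1}$ are finite, the correct node at depth $i$ is extended, and the search among its descendants is a complete run of the stack algorithm on that subtree. By linearity and time invariance, the relative metrics there have the same law as in the whole tree. Since $C$ is almost surely finite, induction shows that each $C_i$ has the law of $C$.

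Now cut the tree at depth $L$ and run the algorithm until no node is stored. This orders the nodes of depth $L$, using only the data up to that depth. The uncut run extends these nodes in the same order, because extending a deeper node does not change the stored nodes of depth at most $L$. So the position $N_L$ of the correct node in this order satisfies

$$N_L\le1+C_0+\dots+C_{L-1}. \tag{9}$$

Apply Lemma A.4 to the first $N$ nodes of the order. We get

$$N^{-\rho'}\le\mathbb P(N_L>N)\le L\,\mathbb P(C\ge N/L).$$

Since $L=O(\log N)$ and $\rho'>\rho_*$ is arbitrary, this completes part 2. ∎

*Proof of Proposition 5.1.* Arıkan's inequality [Ari96] concerns a variable with $n$ possible values and law $P$. It states that, under any ordering of the values, the position of the true value has $\rho$-th moment at least

$$(1+\ln n)^{-\rho}\Big(\sum_xP(x)^{1/(1+\rho)}\Big)^{1+\rho}.$$

With probability $q^{-bkL}$ we have $T_0=\dots=T_{L-1}=0$. On this event, the parity symbols and the dither up to depth $L$ carry no information about the $bL$ systematic channel inputs. Applying the inequality to the posterior law of these inputs gives

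$$\mathbb EN_L^\rho\ge(1+bL\ln q)^{-\rho}\,q^{bL(\rho-E_0(\rho))}.$$

The hypothesis forces $\rho>1$. So (9) and Minkowski's inequality give $\mathbb E(1+C)^\rho\ge L^{-\rho}\,\mathbb EN_L^\rho$ for almost every code. Therefore

$$\mathbb E_T\,\mathbb E(1+C)^\rho\ge\big(L(1+bL\ln q)\big)^{-\rho}\,q^{bL(\rho-E_0(\rho)-k)},$$

which tends to infinity with $L$.

Finally, $\rho_*-E_0(\rho_*)=k\rho_*/c$ when $\rho_*$ is finite. The last assertion follows by continuity. ∎
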